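\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\tw}{tw}
\newcounter{claimno}
\newcommand{\claim}[1]{\par\medskip\refstepcounter{claimno}\noindent(\theclaimno)\ \emph{#1}\par\medskip}

\title[Essential graphs for treewidth]{Essential graphs for treewidth:\\ high girth and logarithmic bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph $H$ is essential for a hereditary class of unbounded treewidth if the $H$-free members of the class have bounded treewidth. Alecu, Bonnet, Bureo Villafana and Trotignon showed that every graph is essential for some class. They asked what happens in classes of girth at least five, and what happens when ``bounded'' is replaced by ``logarithmic.''

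We settle the first problem by determining, for every $g\geq5$, the graphs that are essential for a class of girth at least $g$. We also show that every graph of girth at least seven and large treewidth has a $2$-degenerate induced subgraph of large treewidth. Thus a conjecture of Hajebi, which fails at girth four, holds at girth seven.

The second problem was open even for a single graph. We prove that for every $H$ some hereditary class has superlogarithmic treewidth while its $H$-free members have logarithmic treewidth. We also characterize the families of graphs that can play this role simultaneously, up to a factor $(\log\log n)^{O(1)}$ in the meaning of ``superlogarithmic.''
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We work with finite simple graphs, and take logarithms in base two. A set of vertices is identified with the subgraph that it induces. Two disjoint sets are \emph{anticomplete} if no edge joins them. Paths and cycles need not be induced. The \emph{length} of a path is its number of edges, and its \emph{interior} consists of the vertices other than its ends. A \emph{linear forest} is a graph whose components are paths. A graph is \emph{$d$-degenerate} if each of its non-null subgraphs has a vertex of degree at most $d$. An \emph{induced minor} of $G$ is obtained from an induced subgraph of $G$ by contracting edges.

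A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. A class is \emph{hereditary} if it is closed under induced subgraphs, and \emph{weakly sparse} if, for some $s$, no member has $K_{s,s}$ as a subgraph. A class has \emph{girth at least $g$} if no member has a cycle of length less than $g$.

A \emph{tree decomposition} of $G$ assigns a subset of $V(G)$, called a \emph{bag}, to each node of a tree, so that every edge lies in a bag and the bags containing any given vertex form a non-empty subtree. The \emph{treewidth} $\tw(G)$ is the least $k$ for which all bags can be taken of size at most $k+1$. A class has \emph{logarithmic treewidth} if its $n$-vertex members have treewidth $O(\log n)$.

Which induced subgraphs can large treewidth force? Let us say that $H$ is \emph{essential} for a hereditary class $\mathcal C$ if $\mathcal C$ has unbounded treewidth and its $H$-free members have bounded treewidth. Hajebi \cite{Hajebi} conjectured that every weakly sparse hereditary class of unbounded treewidth contains $2$-degenerate graphs of arbitrarily large treewidth. This would imply that only $2$-degenerate graphs are essential for such classes. Chudnovsky and Trotignon \cite{CT} disproved the conjecture with a variant of the layered wheels of Sintiari and Trotignon \cite{ST}. Much more was shown later:

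\begin{theorem}[Alecu, Bonnet, Bureo Villafana, Trotignon \cite{ABBT}]\label{abbt}
Every graph is essential for some weakly sparse hereditary class. Every triangle-free graph is essential for some weakly sparse hereditary class of triangle-free graphs.
\end{theorem}

In particular, Hajebi's conjecture fails at girth four. The authors of \cite{ABBT} showed that their layered wheels cannot extend Theorem~\ref{abbt} to higher girth, and they posed the following two problems.

\begin{problem}[{\cite[Problem 2]{ABBT}}]\label{girthproblem}
Is there a graph $H$ of girth at least five that is not essential for any hereditary class of girth at least five?
\end{problem}

\begin{problem}[{\cite[Problem 1]{ABBT}}]\label{logproblem}
For which families $\mathcal H$ is there a hereditary class of superlogarithmic treewidth whose $H$-free members have logarithmic treewidth, for every $H\in\mathcal H$?
\end{problem}

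(The girth condition on $H$ in Problem~\ref{girthproblem} is implicit in \cite{ABBT}. It is noted there that Problem~\ref{logproblem} is open already when $|\mathcal H|=1$.)

Our answer to Problem~\ref{girthproblem} needs two definitions. Let $(P_1,\dots,P_m)$ be an ordered partition of the vertex set of a graph. An \emph{ear} of the partition is a path of length at least two that, for some $i$, has both ends in $P_1\cup\dots\cup P_i$ and its interior in $P_{i+1}\cup\dots\cup P_m$. The partition is a \emph{layering} if
\begin{itemize}
\item every $P_i$ induces a path; and
\item whenever the two ends of an ear lie in the same part, they are adjacent.
\end{itemize}
We prove:

\begin{theorem}\label{main}
Let $g\geq5$. A graph $H$ is essential for some hereditary class of girth at least $g$ if and only if $H$ has girth at least $g$ and admits a layering in which every ear has length at least $g/2$.
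\end{theorem}

In such a layering no vertex has two neighbors in earlier parts, so an end of the last path has degree at most two. Hence the answer to Problem~\ref{girthproblem} is yes: the Petersen graph is an example, as is every graph of girth at least five and minimum degree at least three.

Theorem~\ref{main} excludes one graph at a time. The next result excludes subgraphs of all sizes at once, and proves Hajebi's conjecture for girth at least seven.

\begin{theorem}\label{degenerate}
For every $k$ there exists $f$ with the following property. Every graph $G$ of girth at least five and treewidth at least $f$ has a $3$-degenerate induced subgraph of treewidth at least $k$. If $G$ has girth at least seven, then this subgraph can be chosen $2$-degenerate.
\end{theorem}

We turn to Problem~\ref{logproblem}. Given a linear order on the vertices of a graph, let $R_r(v)$ be the set of vertices $u$ before $v$ that are joined to $v$ by a path of length at most $r$ whose interior comes after $v$. These are the sets that define the strong coloring numbers \cite{KY}. A family $\mathcal H$ is \emph{logarithmically ordered} if there is a constant $c$ such that every $H\in\mathcal H$ has a single order with
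$$|R_r(v)|\leq c\log(2r)\qquad\text{for all $v\in V(H)$ and all $r\geq1$.}$$
Every family of bounded treewidth, and so every finite family, is logarithmically ordered. So are some families of unbounded treewidth. For example, subdivide each edge of $K_m$ exactly $2^m$ times, and put the branch vertices first.

\begin{theorem}\label{logyes}
Let $\mathcal H$ be logarithmically ordered. Then there is a weakly sparse hereditary class $\mathcal C$ such that
\begin{itemize}
\item for all large $n$, some graph in $\mathcal C$ with at most $n$ vertices has treewidth $\Omega\big((\log n/\log\log n)^2\big)$; and
\item for every $H\in\mathcal H$, the $H$-free members of $\mathcal C$ have logarithmic treewidth.
\end{itemize}
\end{theorem}

\begin{theorem}\label{logno}
Let $\mathcal C$ be a hereditary class whose $H$-free members have logarithmic treewidth for every $H\in\mathcal H$. Assume that there is no $a$ such that the $n$-vertex members of $\mathcal C$ have treewidth $O(\log n\,(\log\log n)^a)$. Then $\mathcal H$ is logarithmically ordered, or all its members are complete, or all its members are complete bipartite (possibly edgeless).
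\end{theorem}

The last two outcomes do occur, with $\mathcal C$ the class of complete graphs or of complete bipartite graphs. So these two theorems answer Problem~\ref{logproblem} for all families of bounded treewidth. They answer it for arbitrary families if ``superlogarithmic'' is read as in Theorem~\ref{logno}.

Two questions remain open. We do not know whether classes whose treewidth exceeds $\log n$ by only a factor $(\log\log n)^{O(1)}$ give further families. We also do not know whether ``seven'' can be replaced by ``five'' in Theorem~\ref{degenerate}.

\subsection{Relation to earlier methods}

Part of our argument resembles a method of Abrishami, Alecu, Chudnovsky, Hajebi and Spirkl \cite{TWX} for even-hole-free graphs. They handle the troublesome vertices one layer at a time, using a decomposition that reflects which pairs of vertices are joined by many disjoint paths. Since a torso is not an induced subgraph, they represent its extra edges by connected pieces of the graph itself. We take similar steps for a different purpose: to make torsos simple while keeping the treewidth large.

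Contracting small sets, finding a sparse subgraph and then undoing the contraction is a technique of Korhonen \cite{Korhonen}, developed in \cite{BHKM}. Lemma~\ref{levels} is in the spirit of the closure lemmas used in kernelization \cite{Drange}. Our construction is a layered wheel, and the idea of separating such a graph along a descending path comes from \cite{CT,ABBT}. Layered wheels of high girth appear in \cite{ST,CFHSS}. What we add is that a node of the underlying tree may carry a whole path of $H$, which controls the girth, or vertices of many layers, which makes the treewidth superlogarithmic.

\subsection{Outline of the proofs and organization}

Suppose that $H$ occurs in every graph of large treewidth in some class. We first reduce to classes of bounded expansion. There, every copy of $H$ lies in one of boundedly many subgraphs of bounded treedepth. We divide each of these subgraphs into levels, so that the ends of every ear are joined by many internally disjoint paths of the same length, and so that the torso of each level has small components. We then delete vertices to simplify these torsos, one level at a time. The treewidth stays large, so a copy of $H$ survives, and the levels give the required partition or order of $H$.

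Conversely, from such a partition we build a layered wheel in which $H$ is assembled part by part along the branches of a tree. If an induced subgraph is $H$-free, then the assembly gets stuck somewhere below every node, and this yields small separators.

Section~\ref{sec:tools} lists the known results that we use. In Section~\ref{sec:torsos} we simplify torsos, and in Section~\ref{sec:ears} we construct the levels. Section~\ref{sec:wheels} contains the layered wheel. Theorems~\ref{main} and \ref{degenerate} are proved in Section~\ref{sec:girth}, and Theorems~\ref{logyes} and \ref{logno} in Section~\ref{sec:log}.

\section{Treewidth and sparse classes}\label{sec:tools}

\subsection{Treewidth}

Treewidth does not increase under taking minors. A graph of treewidth $k$ is $k$-degenerate, and so has at most $k$ times as many edges as vertices. The following facts are also standard; see \cite{HW} for background.

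\begin{lemma}\label{basic}
Let $G$ be a graph with $n$ vertices.
\begin{enumerate}[\rm(a)]
\item If $G^*$ arises from $G$ by identifying each of some disjoint sets of size at most $b$ to a vertex, then $\tw(G)+1\leq b(\tw(G^*)+1)$.
\item For every order of $V(G)$ we have $\tw(G)\leq\max_v|R_n(v)|$.
\item Suppose that for all non-negative vertex weights of sum $1$, one can delete at most $s$ vertices so that every remaining component has weight at most $4/5$. Then $\tw(G)\leq6s$.
\end{enumerate}
\end{lemma}

The second statement below follows from the polynomial grid theorem by passing to a sparse subwall.

\begin{theorem}[Chekuri and Chuzhoy \cite{CC15,CC16}]\label{cc}
There are constants $\delta_0,\varepsilon>0$ such that the following hold.
\begin{enumerate}[\rm(a)]
\item Every graph of sufficiently large treewidth $k$ has a subgraph of maximum degree at most three and treewidth at least $k/(\log k)^{\delta_0}$.
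\item For every $h$, every graph of sufficiently large treewidth $k$ has a subgraph of girth more than $h$ and treewidth at least $k^\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Bonnet \cite{Bonnet}]\label{topological}
For every planar graph $J$ and every $m$, every graph of sufficiently large treewidth has $J$ as an induced minor or a subdivision of $K_m$ as a subgraph.
\end{theorem}

A graph with a sufficiently large grid as an induced minor has an induced subgraph that is a subdivision of a large wall, or the line graph of one \cite{AAKST}. The latter contains triangles. The former is $2$-degenerate, and has induced subgraphs of large girth and large treewidth. Hence:

\begin{lemma}\label{walls}
For all $h,k$ there is a planar graph $J$ such that every triangle-free graph with $J$ as an induced minor has a $2$-degenerate induced subgraph of girth more than $h$ and treewidth at least $k$.
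\end{lemma}

\subsection{Bounded expansion}

The \emph{$r$-subdivision} of a graph is obtained by subdividing every edge exactly $r$ times. In a \emph{$({\leq}r)$-subdivision}, every edge is subdivided at most $r$ times. A class has \emph{bounded expansion} if for every $r$ there is a bound on the average degree of the graphs that have a $({\leq}r)$-subdivision occurring as a subgraph of a member of the class.

\begin{theorem}[Dvo\v r\'ak \cite{Dvorak}; K\"uhn and Osthus \cite{KO}]\label{expansion}
Let $\mathcal C$ be a weakly sparse hereditary class.
\begin{enumerate}[\rm(a)]
\item If some graph is not an induced minor of any member of $\mathcal C$, then $\mathcal C$ has bounded expansion.
\item If $\mathcal C$ does not have bounded expansion, then for some $r\geq1$ it contains the $r$-subdivisions of graphs of arbitrarily large average degree.
\end{enumerate}
\end{theorem}

Part (a) follows from \cite[Theorem 3]{Dvorak}, and part (b) with $r\geq0$ from \cite[Theorem 4]{Dvorak}. The case $r=0$ reduces to $r=1$: by \cite{KO}, a graph of sufficiently large average degree with no $K_{s,s}$ subgraph contains an induced $1$-subdivision of a graph of large average degree.

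A graph $U$ has \emph{treedepth} at most $h$ if there is a rooted forest on $V(U)$, with roots at depth $1$ and all depths at most $h$, such that every edge of $U$ joins a vertex to one of its ancestors. Every vertex counts as its own ancestor and descendant. In this situation every path of $U$ has fewer than $2^h$ vertices, and every connected set contains an ancestor of all its members.

\begin{theorem}[Ne\v set\v ril and Ossona de Mendez \cite{NO}]\label{lowtd}
For every class of bounded expansion and every $h$, there is $N\geq h$ such that each member of the class has a vertex coloring with $N$ colors in which any $h$ color classes induce a graph of treedepth at most $h$.
\end{theorem}

\section{Simplifying torsos}\label{sec:torsos}

For $K\subseteq Y\subseteq V(G)$, the \emph{torso} $\tau(K,Y)$ is the graph on $K$ in which two vertices are adjacent if they are joined by a path of $G$ whose interior, possibly empty, lies in $Y\setminus K$.

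A \emph{$b$-system} in $G$ is a family of pairs $(K_j,Y_j)$, where the sets $Y_j$ are connected and pairwise disjoint, $K_j\subseteq Y_j$ and $1\leq|K_j|\leq b$. We write $\tau_j=\tau(K_j,Y_j)$; this graph is connected.

In both of the next two proofs we choose non-empty sets $K_j'\subseteq K_j$ that are connected in $\tau_j$, and delete $Z=\bigcup_j(K_j\setminus K_j')$. The paths that represent the edges of $\tau_j[K'_j]$ avoid $Z$. So $K_j'$ lies in a single component of $G[Y_j\setminus Z]$, which we denote by $B_j$.

Call a graph \emph{slim} if it is connected and all but at most three of its vertices are cutvertices.

\begin{lemma}\label{slim}
There is a constant $\delta$ with the following property. Let $(K_j,Y_j)_j$ be a $b$-system in a graph $G$ whose treewidth $k$ is sufficiently large in terms of $b$. Then there is $Z\subseteq\bigcup_jK_j$ such that every $\tau_j\setminus Z$ is slim and $\tw(G\setminus Z)\geq k/(\log k)^\delta$.
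\end{lemma}

\begin{proof}
Identify each $K_j$ to a vertex $k_j$. By Lemma~\ref{basic}(a) and Theorem~\ref{cc}(a), the resulting graph has a subgraph $W$ of maximum degree at most three and treewidth at least $k/(\log k)^{\delta_0+1}$. For each edge of $W$, fix an edge of $G$ that gives rise to it. At most three vertices of $K_j$ are incident with fixed edges. Let $K_j'$ be a minimal non-empty set that contains these vertices and is connected in $\tau_j$. By minimality, $\tau_j[K_j']$ is slim.

Take a tree decomposition of $G\setminus Z$. For every $j$, add $k_j$ to each bag that meets $B_j$; then remove all vertices not in $W$. The sets $B_j$ are connected and the fixed edges avoid $Z$, so this is a tree decomposition of $W$. The sets $B_j$ are disjoint, so no bag has more than doubled in size. Thus $\tw(W)+1\leq2(\tw(G\setminus Z)+1)$, and $\delta=\delta_0+2$ works. This proves Lemma~\ref{slim}.
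\end{proof}

For the exact statement of Theorem~\ref{main} we need the torsos to be paths. We achieve this by replacing the subcubic graph with a subdivided clique.

\begin{lemma}\label{linear}
For every planar graph $J$ and all $b,k\geq1$ there exists $f$ with the following property. Let $G$ have treewidth at least $f$ and no induced minor $J$. Let $(K_j,Y_j)_j$ be a $b$-system in $G$ such that no path in any $Y_j$ has more than $b$ vertices. Then there is $Z\subseteq\bigcup_jK_j$ such that every $\tau_j\setminus Z$ is a path and $\tw(G\setminus Z)\geq k$.
\end{lemma}

\begin{proof}
Replace $Y_j$ by the union of $K_j$ and one representing path for each edge of $\tau_j$. This does not change $\tau_j$, and now $|Y_j|\leq b+b^3$. By adding pairs $(\{v\},\{v\})$ we may assume that the sets $Y_j$ partition $V(G)$. For every $y\in Y_j$ choose a vertex of $K_j$ nearest to $y$ in $G[Y_j]$, and call it the \emph{anchor} of $y$. If the anchor of $y$ is placed in $K_j'$, then $y\in B_j$.

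Contract every $Y_j$ to a vertex $y_j$, and let $m=2kb^2+1$. By Lemma~\ref{basic}(a) and Theorem~\ref{topological}, for large $f$ the contracted graph has a subgraph $S$ that is a subdivision of $K_m$. For each edge of $S$, fix an edge of $G$ that gives rise to it. In this way each edge of $S$ at $y_j$ receives an anchor in $K_j$.

If $y_j$ is a subdividing vertex of $S$, let $K_j'$ be a shortest path of $\tau_j$ between the anchors of its two edges. For every other $j$, let $K_j'$ consist of one vertex of $K_j$, chosen uniformly and independently. Call an edge of $K_m$ \emph{good} if, at both ends of the corresponding path of $S$, the anchor is the chosen vertex. Each edge is good with probability at least $b^{-2}$. So for some choice there are at least $\binom m2b^{-2}=km$ good edges, and these form a graph of treewidth at least $k$. The sets $B_j$ show that this graph is a minor of $G\setminus Z$. This proves Lemma~\ref{linear}.
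\end{proof}

We deduce:

\begin{lemma}\label{forest}
For every planar graph $J$ and all $\Delta,k$ there exists $f$ with the following property. Let $G$ be triangle-free, with treewidth at least $f$ and no induced minor $J$. Let $F$ be a spanning subgraph of $G$ of maximum degree at most $\Delta$. Then there is $X\subseteq V(G)$ such that $\tw(G[X])\geq k$ and $F[X]$ is a linear forest.
\end{lemma}

\begin{proof}
Color $V(G)$ with $\Delta^2+1$ colors so that vertices of the same color have disjoint closed neighborhoods in $F$. For each color in turn, apply Lemma~\ref{linear} to the current graph, letting $K_j=Y_j$ range over the current closed $F$-neighborhoods of the remaining vertices of that color. What is left of each such neighborhood induces a path in $G$. So after the last color, $F$ has maximum degree at most two on the remaining vertices.

Now apply Lemma~\ref{slim}, letting $Y_j$ range over the remaining cycles of $F$, with $K_j$ any four vertices of $Y_j$. Each $\tau_j$ has a spanning cycle, so it is not slim. Therefore $Z$ meets every $Y_j$. We have used $\Delta^2+2$ steps, so the final treewidth is at least $k$ when $f$ is large. This proves Lemma~\ref{forest}.
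\end{proof}

\section{Levels with rich ears}\label{sec:ears}

A path of length $\ell\geq2$ is \emph{$M$-rich} in a graph if its ends are joined in that graph by $M$ internally disjoint paths of length $\ell$. In this section the parts of a partition may be empty. For an ordered partition $(L_1,\dots,L_h)$ we write $L_{\geq i}=L_i\cup\dots\cup L_h$.

\begin{lemma}\label{levels}
For all $h,M$ there exists $b$ such that every graph $U$ of treedepth at most $h$ has an ordered partition $(L_1,\dots,L_h)$ with the following properties.
\begin{itemize}
\item Every ear is $M$-rich in $U$.
\item For every $i$, each component of $U[L_{\geq i}]$ has at most $b$ vertices in $L_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a rooted forest witnessing the treedepth. Let $u,v$ be distinct vertices. For every $\ell\geq2$ for which there are no $M$ internally disjoint paths of length $\ell$ from $u$ to $v$, take a maximal family of internally disjoint such paths. Let $B(u,v)$ be the union of all their interiors. Then $|B(u,v)|\leq M4^h$, and $B(u,v)$ meets the interior of every path from $u$ to $v$ of length at least two that is not $M$-rich.

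Draw an arc from $v$ to a proper descendant $x$ of $v$ whenever $x$ is an ancestor of a vertex of $B(u,v)$, for some proper ancestor $u$ of $v$. Out-degrees are at most $h^2M4^h$, and directed paths have fewer than $h$ arcs. So at most $b=(h^2M4^h+1)^h$ vertices are reachable from any one vertex.

Let $A_i$ be the set of vertices reachable from vertices of depth at most $i$, and put $L_i=A_i\setminus A_{i-1}$. Here $A_0=\emptyset$ and $A_h=V(U)$. If there is an arc from $v$ to $x$, then every ancestor of $x$ is an ancestor or an out-neighbor of $v$. It follows by induction that $A_i$ is closed under taking ancestors.

Let $D$ be a component of $U[L_{\geq i}]$. Its vertices have depth at least $i$, so they have a common ancestor $w$ of depth $i$. A vertex of $D\cap L_i$ is reachable from an ancestor of depth at most $i$, but not from one of smaller depth. Hence it is reachable from $w$. This gives the second property.

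Next, let $Q$ be an ear, with ends $u,v\in A_i$ and interior disjoint from $A_i$. Let $w$ be the interior vertex that is an ancestor of the whole interior. Each of $u,v$ has a neighbor in the interior, and so is comparable with $w$ in the forest. Since $w\notin A_i$, both are proper ancestors of $w$. We may assume that $u$ is an ancestor of $v$. If $Q$ is not $M$-rich, then some interior vertex $x$ belongs to $B(u,v)$. But then there is an arc from $v$ to $x$, and so $x\in A_i$, a contradiction. This proves Lemma~\ref{levels}.
\end{proof}

We now combine this with Section~\ref{sec:torsos}. An \emph{$M$-rich partition} of $X\subseteq V(G)$ is an ordered partition $(X_1,\dots,X_h)$ of $G[X]$ all of whose ears are $M$-rich in $G$. Its \emph{torsos} are the graphs $\tau(X_i,X_{\geq i})$.

\begin{theorem}\label{tidy}
Let $\mathcal C$ have bounded expansion, and let $h,M\geq1$.
\begin{enumerate}[\rm(a)]
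\item There exists $a$ such that every $G\in\mathcal C$ of sufficiently large treewidth $k$ has an induced subgraph $G'$ of treewidth at least $k/(\log k)^a$ with the following property. Every set of at most $h$ vertices of $G'$ has an $M$-rich partition in whose torsos no connected set has more than three neighbors outside it.
\item Suppose that some planar graph is not an induced minor of any member of $\mathcal C$. Then for every $k$, every $G\in\mathcal C$ of sufficiently large treewidth has an induced subgraph $G'$ of treewidth at least $k$ with the following property. Every set of at most $h$ vertices of $G'$ has an $M$-rich partition whose torsos are linear forests.
\end{enumerate}
In both parts, richness refers to $G$.
\end{theorem}

\begin{proof}
Color $G$ as in Theorem~\ref{lowtd}. For each of the $\binom Nh$ subgraphs $U$ induced by $h$ color classes, fix a partition $(L_1,\dots,L_h)$ as in Lemma~\ref{levels}. We may assume that $b\geq2^h$.

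Process the pairs $(U,i)$ one at a time. Let $Y_j$ range over the components of what is left of $U[L_{\geq i}]$ that meet $L_i$, and let $K_j=Y_j\cap L_i$. This is a $b$-system in the current graph, and no path in $Y_j$ has more than $b$ vertices. Delete the set $Z$ given by Lemma~\ref{slim} in case (a), and by Lemma~\ref{linear} in case (b). There are $h\binom Nh$ steps, so the final graph $G'$ has the required treewidth.

Let $X\subseteq V(G')$ with $|X|\leq h$. Then $X$ lies in some $U$, and the sets $X_i=X\cap L_i$ form an $M$-rich partition. The torso $\tau(X_i,X_{\geq i})$ is a subgraph of the disjoint union of the graphs $\tau_j\setminus Z$ from step $(U,i)$. This gives (b).

For (a), suppose that a connected set in a slim graph has four neighbors outside it. Then the graph contains a tree with at least four leaves, and hence a spanning tree with at least four leaves. None of these leaves is a cutvertex, a contradiction. This proves Theorem~\ref{tidy}.
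\end{proof}

\section{Layered wheels revisited}\label{sec:wheels}

One construction serves for both problems. Note that a linear order on $V(H)$ can be viewed as a layering whose parts are single vertices.

\begin{theorem}\label{wheel}
Let $H$ be a connected graph with $h$ vertices, and let $(P_1,\dots,P_m)$ be a layering of $H$ with $m\geq2$ and with an edge between $P_1$ and $P_2$. Let $\kappa\geq1$ and $d,\lambda\geq2$ be integers, and assume that either $\kappa=1$ or all parts are single vertices. Then there is a graph $G$, with an induced subgraph $G_0$, such that the following hold.
\begin{enumerate}[\rm(a)]
\item $\tw(G)\geq\kappa(d-1)$ and $|V(G)|\leq\kappa(h+\lambda)(3\kappa h)^d$.
\item Every cycle of $G$ of length less than $\lambda$ lies in $G_0$.
\item If $H$ has girth at least $g$ and all ears have length at least $g/2$, then $G_0$ has girth at least $g$.
\item If all parts are single vertices, then $G_0$ has an order for which, for every $r$, the value $\max_v|R_r(v)|$ is at most its value in $H$.
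\item Every $H$-free induced subgraph of $G$ has treewidth at most $24\kappa h^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D_i$ be the component of $H[P_i\cup\dots\cup P_m]$ that contains $P_i$, and let $N_i$ be the set of vertices outside $D_i$ with a neighbor in $D_i$. Thus $D_1=H$ and $N_1=\emptyset$. Every component of $D_i\setminus P_i$ equals $D_j$ for some $j>i$, and we call such a $j$ a \emph{successor} of $i$. In this case $N_j\subseteq N_i\cup P_i$. Any two vertices of $N_j\cap P_i$ are the ends of an ear, so $N_j\cap P_i$ consists of one vertex or of two consecutive vertices of $P_i$. Fix a direction on each path $P_i$.

We build a rooted tree $\Theta$, with the root at depth $1$ and all leaves at depth $d$, together with the graph $G_0$. Each node $x$ has a \emph{type} $i\in\{1,\dots,m\}$ and an injective map $\varphi_x$ from $N_i$ to the vertices created at proper ancestors of $x$. Write $A_x=\varphi_x(N_i)$. The root has type $1$. At $x$ we create $\kappa$ new disjoint copies of $P_i$, numbered $1,\dots,\kappa$. Each is joined to $A_x$ in the way that $P_i$ is joined to $N_i$. Let $V_x$ be the union of these copies; then $|V_x\cup A_x|\leq\kappa h$.

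Let $p_1,\dots,p_s$ be the vertices of $P_i$ in order. If $x$ has depth less than $d$, then it has the following children.
\begin{itemize}
\item One \emph{reset child}, of type $1$.
\item For every $e\in\{1,\dots,s\}$, a \emph{waiting child} for $p_e$, with type $i$ and map $\varphi_x$.
\item For every copy $Q$ created at $x$ and every successor $j$ of $i$, an \emph{extension child} for $(Q,j)$, of type $j$. Its map agrees with $\varphi_x$ on $N_j\cap N_i$, and sends the vertices of $N_j\cap P_i$ to their copies in $Q$.
\end{itemize}
Order the children from left to right as follows. The reset child comes first, and the waiting children appear in the order of $P_i$. An extension child of type $j$ is placed after the waiting child for the first vertex of $N_j\cap P_i$, and before the next waiting child, if there is one. This orders the nodes of every depth from left to right.

This defines $G_0$. To obtain $G$, take every two consecutive nodes $x,x'$ of the same depth and every $q\in\{1,\dots,\kappa\}$. Join the last vertex of the $q$th copy at $x$ to the first vertex of the $q$th copy at $x'$ by a new path of length $\lambda$, called a \emph{link}. Statement (b) is immediate.

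\claim{\label{ca}Statement {\rm(a)} holds.}

Each node has at most $3\kappa h$ children, which gives the bound on $|V(G)|$. The $q$th copies at depth $\ell$, together with their links, form a path $L(\ell,q)$, and these paths are disjoint. Let $\ell<\ell'$. Take a node of type $1$ at depth $\ell$, and let $Q$ be its $q$th copy. Move to the extension child for $(Q,2)$, and then through waiting children to depth $\ell'$. Every copy created at the node reached has a neighbor in $Q$. So there is an edge between $L(\ell,q)$ and $L(\ell',q')$ for all $q,q'$. Hence $G$ has a minor of minimum degree at least $\kappa(d-1)$. This proves \eqref{ca}.

\medskip
Let $\pi\colon V(G_0)\to V(H)$ send each vertex to the vertex that it copies. We arrange all copies in a rooted forest $\Phi$. Copies of $P_1$ are roots. For a copy created at a node $x$ of another type, consider the last extension child on the path of $\Theta$ from the root to $x$. If this is the child for $(Q,j)$, then the parent of our copy is $Q$.

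By construction, types increase down $\Phi$, and every edge of $G_0$ lies in one copy or joins two copies that are comparable in $\Phi$. Moreover, $\pi$ maps the union of a copy and its ancestors isomorphically onto an induced subgraph of $H$.

\claim{\label{ccd}Statements {\rm(c)} and {\rm(d)} hold.}

Let $C$ be a cycle of $G_0$. If the copies that meet $C$ are pairwise comparable, then $\pi(C)$ is a cycle of $H$ of the same length. Otherwise $C$ meets two incomparable copies $Q,Q'$ while meeting no proper descendant of either. Take a maximal subpath of $C$ in $Q$, and extend it by one edge of $C$ at each end. The two new ends lie in proper ancestors of $Q$, and they are distinct because $C$ meets $Q'$. So $\pi$ maps this path to an ear. The same argument applies to $Q'$, and the two paths share no edge. Hence $C$ has length at least $g$, and (c) holds.

For (d), the copies are single vertices. Order them by type, breaking ties arbitrarily. Consider a path from $v$ to $u$ that witnesses $u\in R_r(v)$. Its first vertex that is not a descendant of $v$ in $\Phi$ is a proper ancestor of $v$. This vertex comes before $v$, so it is $u$. Thus the interior consists of proper descendants of $v$, and applying $\pi$ shows that $\pi(u)\in R_r(\pi(v))$. Since $\pi$ is injective on the ancestors of $v$, statement (d) follows. This proves \eqref{ccd}.

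\medskip
It remains to prove (e). Take an $H$-free induced subgraph of $G$, and let $X$ be its set of vertices in $G_0$. Let $\hat X$ be obtained from $G_0[X]$ by adding an edge, also called a link, for each link with both ends in $X$. Subdividing edges and adding pendant or isolated paths cannot raise the treewidth above $\max(1,\tw(\hat X))$. So it suffices to bound $\tw(\hat X)$.

Let $W_x$ be the union of the sets $V_y$ over all descendants $y$ of $x$ in $\Theta$. An edge of $\hat X$ that leaves $W_x$ either goes to $A_x$, or is a link to $W_{x'}$, where $x'$ is immediately before or after $x$ at its depth. We call the latter the \emph{left links} and \emph{right links} of $W_x$, respectively.

Working up from the leaves, call a node $x$ of type $i$ \emph{full} if one of the following holds:
\begin{itemize}
\item some waiting child of $x$ is full; or
\item some copy $Q$ created at $x$ lies in $X$, and for every successor $j$ of $i$ the extension child for $(Q,j)$ exists and is full.
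\end{itemize}
The sets $W_y$ of distinct children $y$ of $x$ are anticomplete in $G_0$. So by induction, if $x$ is full then $G_0[X\cap W_x]$ contains an induced copy of $D_i$, joined to $A_x$ as $D_i$ is joined to $N_i$. Since $G_0[X]$ is $H$-free, no node of type $1$ is full.

\claim{\label{barrier}For every node $y$ there is a set $S_y\supseteq A_y$ of size at most $\kappa h(h+1)$ such that no component of $\hat X[X\cap W_y]\setminus S_y$ is incident with both a left link and a right link of $W_y$.}

We descend from $y$ to a leaf, marking some nodes. Mark $y$, and move to its reset child unless $y$ is a leaf. From now on the current node $x$ is not full. If $x$ is a leaf, mark it and stop. Otherwise let $i$ be its type, and proceed as follows.
\begin{itemize}
\item If some copy created at $x$ lies in $X$, then one of the extension children for this copy is not full. Mark $x$ and move to that child.
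\item Otherwise, since $\kappa=1$ or $|P_i|=1$, there is a vertex $p_e$ of $P_i$ none of whose copies in $V_x$ belongs to $X$. Move to the waiting child for $p_e$, which is not full.
\end{itemize}
Moves of the first kind increase the type, so at most $m+1\leq h+1$ nodes are marked. Let $S_y$ be the union of $V_x\cup A_x$ over the marked nodes. An unmarked node has the same set $A_x$ as the next node of the descent. Hence $A_x\subseteq S_y$ for every node $x$ of the descent.

We divide $(X\cap W_y)\setminus S_y$ into two sides. A vertex created to the left or right of the descent is a \emph{left} or \emph{right} vertex, respectively. At an unmarked node of the descent, with $e$ as above, copies of $p_1,\dots,p_{e-1}$ are left and copies of $p_{e+1},\dots,p_s$ are right. No link and no edge inside a copy joins the two sides. No right vertex is incident with a left link of $W_y$, and no left vertex with a right link.

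It remains to check the edges between $V_u$ and $A_u$, for descendants $u$ of $y$ outside the descent. Suppose that $u$ is to the left of the descent. Let $x$ be its deepest ancestor on the descent, and let $u'$ be the child of $x$ that is an ancestor of $u$. Then $A_u\subseteq W_{u'}\cup A_{u'}$, and $A_{u'}\subseteq A_x\cup V_x$. If $x$ is marked, then $A_{u'}\subseteq S_y$. If not, the order of the children ensures that $A_{u'}\cap V_x$ contains only copies of $p_1,\dots,p_e$. In both cases $A_u$ contains no right vertex. If $u$ is to the right of the descent, the same argument applies with $p_e,\dots,p_s$. This proves \eqref{barrier}.

\medskip
Now give $X$ non-negative weights of sum $1$, and give all other vertices weight zero. Choose a node $x$ of maximum depth such that $W_x$ has weight more than $1/5$. If $x$ is a leaf, then every component of $\hat X\setminus V_x$ has weight less than $4/5$.

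Otherwise, let $I$ be the shortest initial interval of children of $x$ for which $W_I=\bigcup_{u\in I}W_u$ has weight more than $1/5$; if there is none, let $I$ consist of all children. Then $W_I$ has weight at most $2/5$, and $W_I\cup V_x$ has weight more than $1/5$. Let $y,z$ be the nodes immediately before and after $I$ at its depth, and put
$$S=V_x\cup A_x\cup S_y\cup S_z,$$
omitting the terms for nodes that do not exist. By \eqref{barrier}, a component of $\hat X\setminus S$ that meets $W_I$ lies in $W_y\cup W_I\cup W_z$. By the choice of $x$, it has weight at most $4/5$. Every other component avoids $W_I\cup V_x$, and so has weight less than $4/5$.

Since $|S|\leq\kappa h(2h+3)\leq4\kappa h^2$, statement (e) follows from Lemma~\ref{basic}(c). This proves Theorem~\ref{wheel}.
\end{proof}

The connectivity assumptions are harmless. Given a layering of a non-null graph $H$, let $H^+$ be obtained by adding a vertex $z$ with exactly one neighbor in each component of $H$, chosen in the first part of that component. Make $\{z\}$ the new first part. This creates no cycle. It creates no ear either: on an ear starting at $z$, the second vertex would lie in a later part than the other end, contrary to its choice. So Theorem~\ref{wheel} applies to $H^+$.

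\section{Graphs of high girth}\label{sec:girth}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $H$ has girth at least $g$ and a layering with all ears of length at least $g/2$. Apply Theorem~\ref{wheel} to $H^+$ with $\kappa=1$, $\lambda=g$ and every $d\geq2$. The induced subgraphs of the resulting graphs form a hereditary class. It has unbounded treewidth by (a), and girth at least $g$ by (b) and (c). Its $H$-free members are $H^+$-free, and so have bounded treewidth by (e).

Conversely, let $H$ be essential for a hereditary class $\mathcal C$ of girth at least $g$. Then $H\in\mathcal C$, so $H$ has girth at least $g$. Let $h=|V(H)|$, let $k$ exceed the treewidth of every $H$-free member of $\mathcal C$, and let $J$ be as in Lemma~\ref{walls}.

If some member of $\mathcal C$ has $J$ as an induced minor, then $H$ occurs in a graph of girth more than $h$, and so $H$ is a forest. Order its vertices so that each has at most one earlier neighbor. This layering has no ears, since the latest vertex of an ear has two earlier neighbors.

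So we may assume that no member of $\mathcal C$ has $J$ as an induced minor. Then $\mathcal C$ has bounded expansion by Theorem~\ref{expansion}(a). Apply Theorem~\ref{tidy}(b) with $M=2$ to some $G\in\mathcal C$ of large treewidth. The graph $G'$ has an induced copy of $H$. This copy has a $2$-rich partition $(X_1,\dots,X_h)$ whose torsos are linear forests. Since $G$ has girth at least $g$, every ear of this partition has length at least $g/2$.

Refine the partition by replacing each $X_i$ with the components of $H[X_i]$, in any order. These components are paths. Let $Q$ be an ear of the refinement, with ends $u\in X_i$ and $v\in X_1\cup\dots\cup X_i$. Its interior lies in $X_{\geq i}$. The neighbor of $u$ on $Q$ is not in the component of $H[X_i]$ containing $u$, so it is not in $X_i$. Hence $Q$ contains an ear of $(X_1,\dots,X_h)$, and has length at least $g/2$.

Finally, suppose that $u$ and $v$ lie in the same component $P$ of $H[X_i]$. The vertices of $Q\cap X_i$ form a path from $u$ to $v$ in $\tau(X_i,X_{\geq i})$ with interior disjoint from $P$. This torso is a forest containing $P$, so that path is a subpath of $P$. It is therefore a single edge of $P$. Thus the refinement is a layering. This proves Theorem~\ref{main}.
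\end{proof}

\begin{proof}[Proof of Theorem~\ref{degenerate}]
By Lemma~\ref{walls}, we may assume that $G$ has no induced minor $J$, where $J$ is a planar graph depending only on $k$. By Theorem~\ref{expansion}(a), there is an integer $\nabla$, depending only on $k$, that bounds the average degree of every graph with a $({\leq}2)$-subdivision in $G$. Below, ``bounded'' means bounded in terms of $k$.

\claim{\label{assign}Let $\mathcal Q$ be a family of paths of length two or three in $G$, no two with the same pair of ends, such that every vertex is interior to at most $p$ of them. Then each path can be assigned to one of its ends so that every vertex receives at most $p(\nabla+1)$ paths.}

Consider a subfamily, and let $S$ be the set of its ends. At most $p|S|$ of its paths have an interior vertex in $S$. Among the others, we can greedily choose a fraction at least $1/(2p)$ with disjoint interiors. These form a $({\leq}2)$-subdivision of a graph on $S$, so there are at most $\nabla|S|/2$ of them. Hence the subfamily has at most $p(\nabla+1)|S|$ paths, and Hall's theorem gives \eqref{assign}.

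\medskip
Order $V(G)$ so that every vertex has at most $\nabla$ earlier neighbors. Given a spanning subgraph $F$ of $G$, call $u$ a \emph{parent} of $v$, and $v$ a \emph{child} of $u$, if $u$ is earlier than $v$ and $uv\in E(G)\setminus E(F)$.

\claim{\label{parents}There is a spanning subgraph $F$ of bounded maximum degree such that every vertex has at most one parent. If $G$ has girth at least seven, we can also ensure that every edge of $F$ has an end with no parent.}

Consider the paths $avb$ in which $a$ and $b$ are earlier than $v$. Since $G$ has no cycle of length four, \eqref{assign} applies with $p=\nabla^2$. Whenever such a path is assigned to its end $a$, put $av$ in $F$. Then $F$ has bounded maximum degree, and no vertex has two parents.

Now assume that $G$ has girth at least seven. For every edge $uv$ of $F$ such that $u$ has a parent $a$ and $v$ has a parent $b$, consider the path $auvb$. Its four vertices are distinct, and no two such paths have the same ends. Apply \eqref{assign} to these paths. Whenever $auvb$ is assigned to $a$, add $au$ to $F$, so that $u$ loses its parent. The maximum degree stays bounded, and every old or new edge of $F$ now has an end with no parent. This proves \eqref{parents}.

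\medskip
By Lemma~\ref{forest}, there is $X\subseteq V(G)$ such that $\tw(G[X])\geq k$ and $F[X]$ is a linear forest. In every non-empty $Y\subseteq X$, the last vertex has at most one parent, no child, and at most two neighbors in $F[Y]$. So $G[X]$ is $3$-degenerate.

Suppose that $G$ has girth at least seven, and that some non-empty $Y\subseteq X$ induces a graph of minimum degree at least three. Let $A$ be the set of vertices of $Y$ with no child in $Y$, and let $B$ be the set of vertices of $Y$ with no parent in $G$. The set $A$ is non-empty. Every vertex of $A$ has a parent and two neighbors in $F[Y]$. So $A\cap B=\emptyset$, and by \eqref{parents} both of these neighbors lie in $B$.

Starting from a vertex of $B$ and repeatedly moving to a child in $Y$, we reach a vertex of $A$. Parents are unique, so distinct vertices of $B$ lead to distinct vertices of $A$. Thus $|A|\geq|B|$. But then the forest $F[A\cup B]$ has at least $2|A|\geq|A\cup B|$ edges, a contradiction. This proves Theorem~\ref{degenerate}.
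\end{proof}

\section{Logarithmic treewidth}\label{sec:log}

\begin{proof}[Proof of Theorem~\ref{logyes}]
We may assume that $\mathcal H$ is non-empty and that its members are non-null. List them as an infinite sequence $H_1,H_2,\dots$, with repetitions if necessary. Order the disjoint union of $H_1,\dots,H_j$ by concatenating the given orders, and let $H^j$ be obtained from it by the operation $H\mapsto H^+$. The new vertex adds at most one to each $|R_r(v)|$. So there is a constant $c$ such that $|R_r(v)|\leq c\log(2r)$ in every $H^j$.

For each sufficiently large $\kappa$, let $j(\kappa)$ be the largest $j$ such that $h=|V(H^j)|$ satisfies $h^2\leq\log\kappa$. Then $j(\kappa)\to\infty$. Let $G_\kappa$ be given by Theorem~\ref{wheel} for $H^{j(\kappa)}$, with this $\kappa$ and
$$d=\kappa+1,\qquad\lambda=2^{24\kappa h^2}.$$
Let $\mathcal C$ consist of the induced subgraphs of the graphs $G_\kappa$. By Theorem~\ref{wheel}(a), we have $\tw(G_\kappa)\geq\kappa^2$ and $\log|V(G_\kappa)|=O(\kappa\log\kappa)$. This gives the first assertion.

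Let $X$ be an induced subgraph of $G_\kappa$ with $n<\lambda$ vertices. All its cycles lie in $G_0$ by Theorem~\ref{wheel}(b). So Theorem~\ref{wheel}(d) and Lemma~\ref{basic}(b) give
$$\tw(X)\leq\max\{1,c\log(2n)\}.$$
Since $\tw(K_{s,s})=s$ and $\lambda\to\infty$, this also shows that $\mathcal C$ is weakly sparse.

Now fix $i$. For all but finitely many $\kappa$ we have $j(\kappa)\geq i$. For such $\kappa$, let $X$ be an $H_i$-free induced subgraph of $G_\kappa$ with $n\geq\lambda$ vertices. Then $X$ is $H^{j(\kappa)}$-free, and Theorem~\ref{wheel}(e) gives
$$\tw(X)\leq24\kappa h^2=\log\lambda\leq\log n.$$
The two bounds together prove Theorem~\ref{logyes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{logno}]
If $\mathcal C$ contains all complete graphs, then every member of $\mathcal H$ is complete. The same holds for complete bipartite graphs. So by Ramsey's theorem we may assume that $\mathcal C$ is weakly sparse. Families of bounded treewidth are logarithmically ordered, so we may also assume that some $H_0\in\mathcal H$ has treewidth at least three. Let $h_0=|V(H_0)|$. Choose $c_0$ such that every $H_0$-free $n$-vertex member of $\mathcal C$ has treewidth at most $c_0\log n$.

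\claim{\label{be}The class $\mathcal C$ has bounded expansion.}

Suppose not, and let $r\geq1$ be as in Theorem~\ref{expansion}(b). The graphs whose $r$-subdivision lies in $\mathcal C$ form a subgraph-closed class of unbounded average degree. A subgraph-closed class with treewidth $O(\sqrt n)$ has bounded average degree \cite{DN}. So our class contains $n$-vertex graphs of treewidth at least $\sqrt n$, for arbitrarily large $n$. By Theorem~\ref{cc}(b), these have subgraphs of girth more than $h_0$ and treewidth at least $n^{\varepsilon/2}$. Their $r$-subdivisions are $H_0$-free members of $\mathcal C$ with at most $(r+1)n^2$ vertices, contrary to the choice of $c_0$. This proves \eqref{be}.

\medskip
Let the integer $\nabla$ bound the average degree of every graph with a $({\leq}h_0)$-subdivision in a member of $\mathcal C$. It is important that the constant $c_1$ below does not depend on $h$.

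\claim{\label{few}There is $c_1$ such that for every $h$ there exists $M$ with the following property. Let $G\in\mathcal C$, let $1\leq r\leq h$, and let $A$ be a set of at most $h$ vertices, every two of which are the ends of an $M$-rich path of length at most $r$. Then $|A|\leq c_1\log(2r)$.}

Let $M_0=h+h^2h_0+1$. Call two vertices of $A$ \emph{close} if they are adjacent, or are joined by $M_0$ internally disjoint paths of length at most $h_0$. Choosing paths greedily, we find in $G$ a $({\leq}h_0)$-subdivision of the graph of close pairs. That graph is therefore $\nabla$-degenerate. So there is $A'\subseteq A$ with no close pair and with $t=|A'|\geq|A|/(\nabla+1)$. We may assume that $t\geq2$.

For each pair in $A'$, take a maximal family of internally disjoint paths of length at most $h_0$ joining it. Let $B$ be the union of all their interiors, so $|B|\leq h^2h_0M_0$. Every path of length at most $h_0$ between two vertices of $A'$ has an interior vertex in $B$.

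Let $M'=2(\nabla+1)h^5+1$ and $M=M'+h+h^2h_0M_0$. Every pair in $A'$ is joined by $M'$ internally disjoint paths of length at most $r$ whose interiors avoid $A\cup B$. By shortening them, we may assume that these paths are induced. Choose one of them for each pair, uniformly and independently.

Fix two distinct pairs. The interiors of their $2M'$ paths together have at most $2M'h$ vertices, and so span at most $\nabla M'h$ edges. Consider the choices for these two pairs in which the interiors meet or are joined by an edge. Each vertex accounts for at most one such choice, and each edge for at most two. Hence such a choice is made with probability at most $2(\nabla+1)h/M'<h^{-4}$. By the union bound, the paths can be chosen with pairwise disjoint and anticomplete interiors.

Let $X$ be the subgraph induced by $A'$ and the chosen paths. It has at most $t^2r$ vertices and contains a subdivision of $K_t$. The graph $X\setminus A'$ is a linear forest that avoids $B$. So every connected subgraph of $X$ with at most $h_0$ vertices has at most one vertex in $A'$, and hence has treewidth at most two. It follows that $X$ is $H_0$-free. Therefore $t-1\leq c_0\log(t^2r)$, and so $t=O(\log(2r))$ with a constant depending only on $c_0$. This proves \eqref{few}.

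\medskip
Now let $H\in\mathcal H$ and $h=|V(H)|$. Let $M$ be as in \eqref{few}, and let $a$ be as in Theorem~\ref{tidy}(a). Suppose that the subgraph $G'$ given by that theorem is always $H$-free. Then every $n$-vertex $G\in\mathcal C$ of sufficiently large treewidth $k$ satisfies $k/(\log k)^a=O(\log n)$. This implies that $k=O(\log n\,(\log\log n)^a)$, contrary to our assumption.

So some $G\in\mathcal C$ has an induced copy of $H$ with a partition $(X_1,\dots,X_h)$ as in Theorem~\ref{tidy}(a). Order $V(H)$ by listing $X_1,\dots,X_h$ in turn, each in any order. Let $v\in X_i$ and $r\geq1$.

Any two vertices of $R_r(v)\setminus X_i$ are joined in $H$ by a path of length at most $\min(2r,h)$ with non-empty interior in $X_{\geq i}$. This path is an ear, so it is $M$-rich in $G$. By \eqref{few}, we have $|R_r(v)\setminus X_i|\leq c_1\log(4r)$.

Next, delete from $H$ all vertices before $v$, and let $D$ be the component containing $v$. The set $D\cap X_i$ is connected in $\tau(X_i,X_{\geq i})$. Every vertex of $R_r(v)\cap X_i$ lies outside this set and has a neighbor in it in this torso. Hence $|R_r(v)\cap X_i|\leq3$.

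Altogether $|R_r(v)|\leq(2c_1+3)\log(2r)$. Since $c_1$ does not depend on $H$, the family $\mathcal H$ is logarithmically ordered. This proves Theorem~\ref{logno}.
\end{proof}

\end{document}
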